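# Sums of squares of integer polynomials of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Pourchet, every positive polynomial in $\mathbb Q[t]$ is a sum of five squares. By a theorem of Choi, Dai, Lam and Reznick, no bounded number of squares suffices for the sums of squares in $\mathbb Z[t]$. We show that the asymptotic form of the integral problem nevertheless has an answer independent of the degree. In every degree divisible by $4$, almost every sum of squares in $\mathbb Z[t]$ is a sum of five squares, and five is optimal. In every degree, ten squares suffice for all large polynomials that are squares modulo $2$ and stay away from the boundary of the positive cone. Both statements come from a local–global principle for sums of $2^{r+1}+1$ squares in $\mathbb Z[t_1,\dots,t_r]$, valid for almost all polynomials of any given degree.

*Keywords:* sums of squares, Pythagoras number, Hasse principle, circle method.

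## 1. Introduction

Let $r,d\ge1$ be integers. For a commutative ring $A$, write $P_m(A)$ for the module of polynomials in $A[t_1,\dots,t_r]$ of total degree at most $m$. Put
$$N:=\operatorname{rk}P_d(\mathbb Z),\qquad R:=\operatorname{rk}P_{2d}(\mathbb Z),$$
and let $|f|$ be the largest absolute value of a coefficient of $f$. For $f\in P_{2d}(\mathbb Z)$, we consider the equation
$$x_1^2+\dots+x_s^2=f,\qquad x_i\in\mathbb Z[t_1,\dots,t_r].\tag{1.1}$$
Every solution has $x_i\in P_d(\mathbb Z)$, so (1.1) is a system of $R$ quadratic equations in $sN$ integer unknowns.

Take first $r=1$. Over $\mathbb Q$, every positive $f$ is a sum of eight squares by Landau [La], and of five by Pourchet [Po]. Over $\mathbb Z$, five squares suffice for the sums of squares of degree $2$, by Mordell [Mo]. This does not persist in higher degree: Choi, Dai, Lam and Reznick [CDLR] proved that the Pythagoras number of $\mathbb Z[t]$ is infinite. For $r\ge2$, Scheiderer [Sc] showed that a rational polynomial can be a sum of squares over $\mathbb R$ without being one over $\mathbb Q$.

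As in Waring's problem, there remains the asymptotic question. *Is there an $s$, independent of $d$, for which the local conditions suffice to solve (1.1) when $f$ is large, or for almost all $f$?*

The results known to us require $s$ to grow with $d$. One can choose an integral Gram matrix for $f$ and represent it by a sum of squares of linear forms. This takes $2N+3$ squares by Hsia–Kitaoka–Kneser [HKK], and $N+O(1)$ under further hypotheses by Ellenberg–Venkatesh [EV]. The general theorems of Birch [Bi] and Rydin Myerson [RM] need the forms in the pencil to have rank at least linear in $R$. Here, evaluation at a point gives a form of rank $s$.

We answer the question affirmatively. The statements use the following terminology.

**Definition 1.1.**

(1) A polynomial in $P_{2d}(\mathbb Z)$ or $P_{2d}(\mathbb Z_2)$ is *admissible* if it is congruent to a square modulo $2$.

(2) A property holds for *almost every* $f$ in a subset of $P_{2d}(\mathbb Z)$ if the number of exceptions with $|f|\le H$ is $o(H^R)$ as $H\to\infty$.

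(3) For $r=1$, we write $\mathcal C\subset P_{2d}(\mathbb R)$ for the open convex cone of polynomials of degree $2d$ that are positive on $\mathbb R$.

The admissible polynomials form a subgroup of finite index in $P_{2d}(\mathbb Z)$, which contains all sums of squares.

**Theorem 1.2.** *Let $s\ge2^{r+1}+1$. Almost every $f\in P_{2d}(\mathbb Z)$ that is a sum of $s$ squares of elements of $P_d(\mathbb R)$, and of $P_d(\mathbb Z_\ell)$ for every prime $\ell$, is a sum of $s$ squares of elements of $P_d(\mathbb Z)$.*

In one variable, this gives an integral form of Pourchet's theorem.

**Corollary 1.3.** *Let $r=1$.*

(1) *If $d$ is even, almost every admissible $f\in\mathcal C\cap P_{2d}(\mathbb Z)$ is a sum of five squares in $\mathbb Z[t]$.*

(2) *If $d$ is odd, the same holds for those $f$ that are not squares modulo $4$. Almost every remaining admissible $f\in\mathcal C\cap P_{2d}(\mathbb Z)$ is a sum of six squares.*

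(3) *For every $d$, a positive proportion of the sums of squares in $P_{2d}(\mathbb Z)$ are not sums of four squares, even in $\mathbb Q[t]$.*

**Corollary 1.4.** *Let $r=1$, and let $\mathcal K\subset\mathcal C\cup\{0\}$ be a closed cone. All but finitely many admissible $f\in\mathcal K\cap P_{2d}(\mathbb Z)$ are sums of ten squares in $\mathbb Z[t]$.*

In several variables, the number of squares needed over $\mathbb R$ is unbounded [CDLR]. Beyond a threshold depending only on $r$, integrality almost never costs an extra square.

**Corollary 1.5.** *Let $s\ge2\cdot4^r+1$. Almost every admissible $f\in P_{2d}(\mathbb Z)$ that is a sum of $s$ squares in $\mathbb R[t_1,\dots,t_r]$ is a sum of $s$ squares in $\mathbb Z[t_1,\dots,t_r]$.*

Two points are left open. For odd $d\ge3$, we do not decide whether six can be replaced by five in Corollary 1.3 (2). By Theorem 1.2 this is a purely $2$-adic question, and it concerns a proportion $2^{-2d-1}$ of the admissible polynomials. Nor do we claim that ten is optimal in Corollary 1.4.

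The one deep result that we quote is the decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich [GOZZ]. We show that, for the squaring map on polynomials, it gives a sharp mean value estimate at an exponent strictly smaller than $2^{r+2}+2$, whatever the degree. The passage to almost all $f$ is the classical mean square argument of Hardy and Littlewood.

The article is organized as follows. In §2, we collect pointwise estimates for exponential sums. In §3, we prove the mean value estimate. In §4, we deduce an asymptotic formula in mean square and study the positivity of its main term. In §5, we solve (1.1) over $\mathbb Z_\ell$. The theorem and its corollaries are proved in §6.

**Conventions and notation.** We identify $P_d(\mathbb Z)=\mathbb Z^N$ and $P_{2d}(\mathbb Z)=\mathbb Z^R$ by means of the monomials $t^k$, where $k$ is a multi-index. For $\alpha=(\alpha_k)$ and $f=\sum f_kt^k$, we put $\alpha(f):=\sum\alpha_kf_k$.

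We write $\mathbb T:=\mathbb R/\mathbb Z$ and $e(y):=\exp(2\pi iy)$, and $\|y\|$ is the distance from $y$ to $\mathbb Z$. The order of $a\in(\mathbb Q/\mathbb Z)^R$ is denoted by $q(a)$. Compact groups carry their Haar probability measure. Implied constants may depend on $r$, $d$, $s$ and on the small parameters $\varepsilon$, $\delta$.

## 2. Preliminaries on exponential sums

Throughout this section, $B\ge2$ is an integer. The estimates are standard (compare [Bi]), and any power saving will be enough for us.

For $\alpha\in\mathbb T^R$, for $a\in(\mathbb Q/\mathbb Z)^R$ of order $q$, and for $\gamma\in\mathbb R^R$, define
$$S(\alpha):=\sum_{\substack{x\in\mathbb Z^N\\|x|\le B}}e(\alpha(x^2)),\qquad G(a):=q^{-N}\sum_{x\bmod q}e(a(x^2)),\qquad I(\gamma):=\int_{[-1,1]^N}e(\gamma(x^2))\,dx.$$

For $Q\ge1$, let $\mathfrak M(Q)\subset\mathbb T^R$ be the union of the boxes
$$\{a+\beta:\ |\beta|\le QB^{-2}\},\qquad q(a)\le Q.$$
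These boxes are disjoint when $2Q^3<B^2$, and
$$\operatorname{vol}\mathfrak M(Q)\ll Q^{2R+1}B^{-2R}.\tag{2.1}$$

**Lemma 2.1.**

(1) *We have $|G(a)|^2\le2/q(a)$ and $I(\gamma)\ll(1+|\gamma|)^{-1/3}$.*

(2) *If $q(a)\le Q\le B$ and $|\beta|\le QB^{-2}$, then*
$$S(a+\beta)=B^NG(a)I(B^2\beta)+O(Q^2B^{N-1}).$$

(3) *Let $0<\delta<1$. If $\alpha\notin\mathfrak M(2B^{R\delta})$, then $S(\alpha)\ll B^{N-\delta/3}$.*

*Proof.* We use the identity $(x+h)^2-x^2=h^2+2hx$. We also use that every monomial $t^k$ of degree at most $2d$ is a product $t^it^j$ of two monomials of degree at most $d$.

(1) Put $q=q(a)$. Differencing shows that $q^N|G(a)|^2$ is at most the order of the kernel of
$$(\mathbb Z/q)^N\longrightarrow(\mathbb Q/\mathbb Z)^N,\qquad h\longmapsto(2a(t^ih))_i.$$
Each $2a_k$ occurs as a coordinate of an element of the image. Hence the order of the image is a multiple of the order of $2a$, which is at least $q/2$.

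Choose $k=i+j$ with $|\gamma_k|=|\gamma|$. Differencing, then integrating in $x_i$ and in $h_j$, gives
$$|I(\gamma)|^2\ll\int_{|h|\le2}\min\bigl(1,|\gamma(t^ih)|^{-1}\bigr)\,dh\ll\frac{\log(2+|\gamma|)}{1+|\gamma|}.$$

(2) Split the sum into classes modulo $q(a)$, and compare each part with an integral. The gradient of $e(\beta(x^2))$ is $O(Q/B)$ on the box, so the total error is $O(q(a)(1+Q)B^{N-1})$.

(3) Fix $k=i+j$. By Dirichlet's theorem, there is a reduced fraction $b/q_k$ with
$$q_k\le B^{2-\delta},\qquad|2\alpha_k-b/q_k|\le B^{\delta-2}/q_k.$$
Differencing gives
$$|S(\alpha)|^2\ll B^{N-1}\sum_{|h|\le2B}\min\bigl(B,\|2\alpha(t^ih)\|^{-1}\bigr).$$
Sum first over $h_j$, whose coefficient in $2\alpha(t^ih)$ is $2\alpha_k$. As in the proof of Weyl's inequality [Da, Lemma 3.1], this inner sum is $O\bigl((B/q_k+1)(B+q_k\log2q_k)\bigr)$. Therefore
$$|S(\alpha)|^2\ll B^{2N}\bigl(q_k^{-1}+B^{-1}+q_kB^{-2}\bigr)\log B.$$
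This proves the claim if $q_k>B^\delta$ for some $k$. Otherwise, $\alpha$ lies within $B^{\delta-2}$ of a point of order at most $2\prod_kq_k\le2B^{R\delta}$, contrary to the hypothesis. ∎

## 3. The mean value estimate

Throughout this section, we keep the notation of §2. Our aim is Proposition 3.3.

### 3.1. Decoupling

Let $\mathbf Q:\mathbb R^N\to\mathbb R^R$ be a map whose coordinates are quadratic forms. Let $V\subset\mathbb R^N$ be a subspace, and let $L$ be a space of linear forms on $\mathbb R^R$. Write $K(V,L)\subset V$ for the common radical of the quadratic forms $(\lambda\circ\mathbf Q)|_V$, $\lambda\in L$. Thus $\dim V-\dim K(V,L)$ is the least number of variables in which all these forms can be written.

For $p\ge2$, put
$$\Gamma_p:=\max_{V,L}\left\{\bigl(\dim V+\dim K(V,L)\bigr)\Bigl(\frac12-\frac1p\Bigr)-\frac{2(R-\dim L)}p\right\}.\tag{3.1}$$
The following is the $\ell^pL^p$ case of [GOZZ, Theorem 1.1].

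**Theorem 3.1** (Guo–Oh–Zhang–Zorin-Kranich). *Let $2\le p<\infty$, and let $M$ be a power of $2$. Divide $[0,1]^N$ into cubes $\square$ of side $1/M$. Suppose that the Fourier transform of $F_\square\in L^p(\mathbb R^{N+R})$ is supported in the $M^{-2}$-neighbourhood of the graph of $\mathbf Q$ over $\square$. Then, for every $\varepsilon>0$,*
$$\Bigl\|\sum_\square F_\square\Bigr\|_p\ll_{\mathbf Q,p,\varepsilon}M^{\Gamma_p+\varepsilon}\Bigl(\sum_\square\|F_\square\|_p^p\Bigr)^{1/p}.$$

### 3.2. The squaring map

For subspaces $K,V\subset P_d(\mathbb R)$, let $KV\subset P_{2d}(\mathbb R)$ be the span of the products.

**Lemma 3.2.** *If $K\subset V\subset P_d(\mathbb R)$ and $K\ne P_d(\mathbb R)$, then*
$$R-\dim KV<2^r(2N-\dim K-\dim V).$$

*Proof.* Let $\Delta$ and $\Delta_2$ be the sets of exponents of degree at most $d$ and at most $2d$. Fix a monomial order, and let $A\subset A'\subset\Delta$ be the sets of leading exponents of the nonzero elements of $K$ and of $V$. Then $\#A=\dim K$ and $\#A'=\dim V$. Moreover,
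$$R-\dim KV\le\#Z,\qquad Z:=\Delta_2\smallsetminus(A+A').$$

For each $J\subset\{1,\dots,r\}$, fix a subset $J'\subset J$ with $\lfloor\#J/2\rfloor$ elements. Each $z\in\Delta_2$ can be written uniquely as $2c+\mathbf 1_J$. Put
$$u(z):=c+\mathbf 1_{J'},\qquad v(z):=z-u(z).$$
Both lie in $\Delta$. Once $J$ is given, either of them determines $z$, so the fibres of $u$ and of $v$ have at most $2^r$ elements. Since
$$Z\subset u^{-1}(\Delta\smallsetminus A)\ \cup\ v^{-1}(\Delta\smallsetminus A'),$$
we obtain $\#Z\le2^r(2N-\#A-\#A')$.

It remains to exclude equality. If there is some $a\in\Delta\smallsetminus A'$, then $2a$ lies in both sets on the right, and the inequality is strict.

Suppose that $A'=\Delta$, and choose $a\in\Delta\smallsetminus A$ of maximal degree. The only possible element of $u^{-1}(a)$ with $J=\{1\}$ is $z=2a+e_1$. If $a$ has degree $d$, then $z\notin\Delta_2$. Otherwise $a+e_1\in A$, and $z=(a+e_1)+a\in A+A'$. In both cases, $Z\cap u^{-1}(a)$ has fewer than $2^r$ elements. ∎

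**Proposition 3.3.** *There is a real number $p$, with $2\le p<2^{r+2}+2$, such that for every $\varepsilon>0$,*
$$\int_{\mathbb T^R}|S(\alpha)|^p\,d\alpha\ll B^{pN-2R+\varepsilon}.$$

*Proof.* **Step 1, the exponent.** The dimensions in Lemma 3.2 take finitely many values, and $P_d(\mathbb R)P_d(\mathbb R)=P_{2d}(\mathbb R)$. Hence there is $c$, with $0\le c<2^r$, such that for all $K\subset V$,
$$R-\dim KV\le c\,(2N-\dim K-\dim V).$$
Put $p:=2+4c$, and take $\mathbf Q(x)=x^2$.

Let $K=K(V,L)$. Every $\lambda\in L$ vanishes on $KV$, so $\dim L\le R-\dim KV$. As $2c/p=1/2-1/p$, we get
$$\frac{2\dim L}p\le(2N-\dim K-\dim V)\Bigl(\frac12-\frac1p\Bigr).$$
Substituting in (3.1) gives
$$p\Gamma_p\le(p-2)N-2R.\tag{3.2}$$

**Step 2, the sum with a linear term.** For $\theta\in\mathbb T^N$, put
$$F(\theta,\alpha):=\sum_{|x|\le B}e\bigl(\theta(x)+\alpha(x^2)\bigr).$$
We bound its $L^p$ norm by the usual passage from decoupling to exponential sums (see [BD, §2]).

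Translating $x$ by an integer vector multiplies $F$ by a factor of modulus one and changes $\theta$ by an integral linear function of $\alpha$. This preserves the norm, so we may sum over $[0,2B]^N$ instead. Choose a power $M$ of $2$ with $2B<M\le4B$. Each point $x/M$ is then the lower corner of its own cube $\square$.

Let $\psi\neq0$ be a Schwartz function whose Fourier transform has compact support. For large $Y$, Theorem 3.1 applies to the functions
$$(y,z)\longmapsto\psi(y/Y,z/Y)\,e\bigl(y(x)/M+z(x^2)/M^2\bigr).$$
Raise the inequality to the power $p$, divide by $Y^{N+R}$, and let $Y\to\infty$. By periodicity and (3.2),
$$\int_{\mathbb T^{N+R}}|F|^p\ll B^{p\Gamma_p+N+\varepsilon}\ll B^{pN-N-2R+\varepsilon}.\tag{3.3}$$

**Step 3, removal of the linear term.** Fix $\alpha$ and an integer $k\ge p/2$. Put $m:=\sup_\theta|F(\theta,\alpha)|$. As a trigonometric polynomial in $\theta$, the function $F^k$ has at most $(2kB+1)^N$ terms. By Cauchy–Schwarz and Parseval,
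$$m^{2k}\le(2kB+1)^N\int|F|^{2k}\,d\theta\le(2kB+1)^Nm^{2k-p}\int|F|^p\,d\theta.$$
Thus $|S(\alpha)|^p\le m^p\ll B^N\int|F(\theta,\alpha)|^p\,d\theta$. Integrate in $\alpha$ and apply (3.3). ∎

## 4. The singular series and the singular integral

Throughout this section, $s\ge2^{r+1}+1$ and $p$ is the exponent of Proposition 3.3. In particular, $p<2s$. We write
$$\Phi(x_1,\dots,x_s):=x_1^2+\dots+x_s^2.$$

**Lemma 4.1.** *We have $\sum_a|G(a)|^{2s}<\infty$ and $\int_{\mathbb R^R}|I(\gamma)|^{2s}\,d\gamma<\infty$.*

*Proof.* Let $Q\ge2$ be an integer, and take $B=Q^{R+3}$. The boxes of $\mathfrak M(Q)$ are disjoint. By (2.1), the $p$-th power of the error in Lemma 2.1 (2) has integral over $\mathfrak M(Q)$ bounded by
$$O\bigl(Q^{2R+1+2p}B^{-p}B^{pN-2R}\bigr)=O(B^{pN-2R}).$$
Proposition 3.3 therefore gives, for every $\varepsilon>0$,
$$\Bigl(\sum_{q(a)\le Q}|G(a)|^p\Bigr)\Bigl(\int_{|\gamma|\le Q}|I(\gamma)|^p\,d\gamma\Bigr)\ll Q^\varepsilon.$$
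Both factors are bounded below by a positive constant, so each is $O(Q^\varepsilon)$.

By Lemma 2.1 (1), the range $Q/2<q(a)\le Q$ contributes $O(Q^{\varepsilon-(2s-p)/3})$ to $\sum|G|^{2s}$. The same bound holds for the contribution of $Q/2<|\gamma|\le Q$ to $\int|I|^{2s}$. Take $\varepsilon$ small and sum over the powers $Q$ of $2$. ∎

Define
$$\mathfrak S_Q(f):=\sum_{q(a)\le Q}G(a)^se(-a(f)),\qquad\mathfrak J_Q(y):=\int_{|\gamma|\le Q}I(\gamma)^se(-\gamma(y))\,d\gamma.$$
These are continuous functions on $\widehat{\mathbb Z}^R$ and on $\mathbb R^R$ respectively. Let $\rho_B(f)$ be the number of solutions of (1.1) with all $|x_i|\le B$.

**Proposition 4.2.** *We have*
$$\lim_{Q\to\infty}\ \limsup_{B\to\infty}\ B^{-2R}\sum_{f\in\mathbb Z^R}\Bigl|B^{2R-sN}\rho_B(f)-\mathfrak S_Q(f)\,\mathfrak J_Q(f/B^2)\Bigr|^2=0.$$

*Proof.* When $2Q^3<B^2$, define $T_Q$ on $\mathbb T^R$ by
$$T_Q(a+\beta):=G(a)^sI(B^2\beta)^s$$
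on $\mathfrak M(Q)$, and by $0$ elsewhere. Its Fourier coefficient at $f$ is $B^{-2R}\mathfrak S_Q(f)\mathfrak J_Q(f/B^2)$, and that of $S^s$ is $\rho_B(f)$. By Parseval, the expression under the limits equals
$$B^{2R}\int_{\mathbb T^R}\bigl|B^{-sN}S^s-T_Q\bigr|^2.$$

Take $\delta:=1/(R(2R+5))$ and $Q_1:=2B^{R\delta}$. By Lemma 2.1 (3) and Proposition 3.3, for small $\varepsilon$,
$$B^{2R-2sN}\int_{\mathbb T^R\smallsetminus\mathfrak M(Q_1)}|S|^{2s}\ll B^{\varepsilon-(2s-p)\delta/3}=o(1).$$
By Lemma 2.1 (2) and (2.1),
$$B^{2R}\int_{\mathfrak M(Q_1)}\bigl|B^{-sN}S^s-T_{Q_1}\bigr|^2\ll Q_1^{2R+5}B^{-2}=o(1).$$

Finally, for $Q_1\ge Q$,
$$B^{2R}\int|T_{Q_1}-T_Q|^2\le\sum_{q(a)>Q}|G(a)|^{2s}\int_{\mathbb R^R}|I|^{2s}+\sum_a|G(a)|^{2s}\int_{|\gamma|>Q}|I|^{2s}.$$
The right side does not depend on $B$, and it tends to $0$ as $Q\to\infty$ by Lemma 4.1. ∎

We now turn to positivity. Put
$$\Omega_\ell:=\Phi\bigl(P_d(\mathbb Z_\ell)^s\bigr),\qquad\Omega:=\prod_\ell\Omega_\ell\subset\widehat{\mathbb Z}^R.$$
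These sets are compact.

Integrating (1.1) over $[0,1]^r$ shows that every real solution satisfies $|x_i|^2\ll|f|$. Fix $c_0>0$ such that $|f|\le c_0$ forces $|x_i|<1$ for all $i$. Then
$$D:=\{y\in\Phi(P_d(\mathbb R)^s):\ |y|\le c_0\}$$
is compact as well.

**Proposition 4.3.** *As $Q\to\infty$, the functions $\mathfrak S_Q$ and $\mathfrak J_Q$ converge in $L^2$ to functions $\mathfrak S$ and $\mathfrak J$. We have $\mathfrak S>0$ almost everywhere on $\Omega$, and $\mathfrak J>0$ almost everywhere on $D$.*

*Proof.* Let $\nu$ be the image under $\Phi$ of the Haar measure of $P_d(\widehat{\mathbb Z})^s$. Then $\int e(a(f))\,d\nu(f)=G(a)^s$. By Lemma 4.1, $\nu$ has a density $\mathfrak S\in L^2$, and $\mathfrak S_Q\to\mathfrak S$ in $L^2$.

In the same way, the image of Lebesgue measure on $[-1,1]^{sN}$ has a density $\mathfrak J\in L^2$, and $\mathfrak J_Q\to\mathfrak J$ in $L^2$.

The measure $\nu$ is the product of its $\ell$-adic components. Their densities $\mathfrak S_\ell$ are independent random variables of mean $1$, and
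$$\sum_\ell\|\mathfrak S_\ell-1\|_2^2\le\sum_a|G(a)|^{2s}<\infty.$$
By martingale convergence, $\mathfrak S=\prod_\ell\mathfrak S_\ell$ almost everywhere. By Kolmogorov's theorem on sums of independent variables, $\sum_\ell(\mathfrak S_\ell-1)$ converges almost everywhere. So does $\sum_\ell(\mathfrak S_\ell-1)^2$, since it is integrable. Hence, outside a null set, the product vanishes only where one of its factors does.

It remains to work at a single place. By generic smoothness in characteristic $0$, the critical values of $\Phi$ lie in a proper Zariski closed subset, which is a null set. Let $f\in\Omega_\ell$ lie outside it. Then $\Phi$ is a submersion at some integral point above $f$. By the implicit function theorem, the image measure dominates a positive multiple of Haar measure on a neighbourhood of $f$. Thus $\mathfrak S_\ell>0$ almost everywhere on $\Omega_\ell$.

The same argument applies to $\mathfrak J$, because the points above $D$ lie in the open box $(-1,1)^{sN}$. ∎

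## 5. Local representations

Throughout this section, $\ell$ is a prime. We use the classification of unimodular lattices [OM, §§92–93] in the following form.

* For odd $\ell$, a unimodular $\mathbb Z_\ell$-lattice is determined by its rank and its determinant modulo squares of units.
* An even unimodular $\mathbb Z_2$-lattice is an orthogonal sum of planes $2xy$ and of at most one plane $2(u^2+uv+v^2)$. These planes have determinants $-1$ and $3$.

For odd $s$, the vector $(1,\dots,1)$ splits off from $\mathbb Z_2^s$. Its orthogonal complement is even and unimodular, of determinant $s$.

**Proposition 5.1.** *Let $s\ge2\cdot4^r+1$. For odd $\ell$, we have $\Omega_\ell=P_{2d}(\mathbb Z_\ell)$. The set $\Omega_2$ consists of all admissible polynomials.*

*Proof.* We may assume that $s=2\cdot4^r+1$, so that $s\equiv1\pmod8$. Over every $\mathbb Z_\ell$, the sum of $s$ squares is then equivalent to
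$$g^2+2\sum_{j=1}^{4^r}x_jy_j.$$
Write $f=g^2+2h$ with $g\in P_d(\mathbb Z_\ell)$. This is possible for every $f$ if $\ell$ is odd, and exactly for the admissible $f$ if $\ell=2$.

After homogenizing, it suffices to find at most $4^r$ monomials $x_j$ of degree $d$ in $r+1$ variables such that every monomial of degree $2d$ is divisible by one of them.

Put $m:=\lfloor d/(r+1)\rfloor+1$ and $k:=\lceil d/m\rceil\le r+1$. Take a monomial of degree $2d$, and round its exponents down to multiples of $m$. The degree drops by at most $(r+1)(m-1)\le d$. So the monomial is divisible by the $m$-th power of a monomial of degree $k$.

For each monomial of degree $k$, choose a divisor of degree $d$ of its $m$-th power. This gives at most $\binom{2r+1}r\le4^r$ monomials, as required. ∎

The next result is the local input for five squares. The use of $2$-adic factors of even degree goes back to Pourchet [Po].

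**Proposition 5.2.** *Let $r=1$ and $s=5$.*

(1) *For odd $\ell$, we have $\Omega_\ell=P_{2d}(\mathbb Z_\ell)$.*

(2) *Let $f\in P_{2d}(\mathbb Z_2)$ be admissible. If $d$ is even, or if $f$ is not a square modulo $4$, then $f\in\Omega_2$.*

*Proof.* (1) The sum of five squares is equivalent to $x_1x_2+x_3x_4+x_5^2$. Every $f$ has the form $1\cdot x_2+t^dx_4$ with $x_2,x_4\in P_d(\mathbb Z_\ell)$.

(2) Put $n(u,v):=u^2+uv+v^2$. Since $-3\equiv5\pmod8$, the sum of five squares is equivalent over $\mathbb Z_2$ to
$$5g^2+2xy+2n(u,v).$$
Choose $g\in P_d(\mathbb Z_2)$ with $g^2\equiv f\pmod2$, and put $h:=(f-5g^2)/2$. Then $f$ is a square modulo $4$ if and only if $h\equiv0\pmod2$.

It suffices to find a monic $x$ of degree $d$ such that $n$ represents $h$ over $\mathbb Z_2[t]/(x)$. Indeed, we can then choose $u,v$ of degree less than $d$, and $y:=(h-n(u,v))/x$ lies in $P_d(\mathbb Z_2)$.

Let $A$ be the ring of integers of an unramified extension of $\mathbb Q_2$.

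* If the degree is even, then $A$ contains a primitive cube root of unity $\omega$. We have $n(u,v)=(u-\omega v)(u-\omega^2v)$, and $\omega-\omega^2$ is a unit. So $n$ represents every element of $A$.
* If the degree is odd, then $n$ is the norm form of the unramified quadratic extension of $A$. So $n$ represents every unit.

When $d$ is even, take for $x$ a monic lift of an irreducible polynomial of degree $d$ over $\mathbb F_2$.

Suppose that $d$ is odd and that the reduction $\bar h$ is nonzero. Viewed as a binary form of degree $2d$, it cannot vanish at all the $2^d+1$ points of $\mathbb P^1(\mathbb F_{2^d})$. Replacing $f$ by $t^{2d}f(1/t)$ if necessary, we find $\tau\in\mathbb F_{2^d}$ with $\bar h(\tau)\ne0$. The degree $m$ of $\tau$ divides $d$, so it is odd.

Let $x_1$ be a monic lift of the minimal polynomial of $\tau$. Let $x_2$ be a monic lift of an irreducible polynomial of the even degree $d-m$, with $x_2=1$ if $m=d$. For $x=x_1x_2$, we have
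$$\mathbb Z_2[t]/(x)=\mathbb Z_2[t]/(x_1)\times\mathbb Z_2[t]/(x_2).$$
The element $h$ is a unit in the first factor, so $n$ represents it in both factors. ∎

## 6. Proofs

Throughout this section, we keep the notation of §4.

*Proof of Theorem 1.2.* Let $E(B)$ be the set of $f\in\mathbb Z^R$ such that $f\in\Omega$, $f/B^2\in D$ and $\rho_B(f)=0$. Every exception to the theorem with $|f|\le c_0B^2$ belongs to $E(B)$. It therefore suffices to prove that $\#E(B)=o(B^{2R})$.

Let $\eta>0$. By Proposition 4.3, there is $\kappa>0$ such that the sets $\Omega\cap\{\mathfrak S\le2\kappa\}$ and $D\cap\{\mathfrak J\le2\kappa\}$ have measure less than $\eta$. By convergence in $L^2$, for all large $Q$ the compact sets
$$\Omega_Q':=\{f\in\Omega:|\mathfrak S_Q(f)|\le\kappa\},\qquad D_Q':=\{y\in D:|\mathfrak J_Q(y)|\le\kappa\}$$
have measure less than $2\eta$.

Fix such a $Q$. By compactness, $\Omega'_Q$ is covered by finitely many congruence classes of total measure less than $3\eta$. Likewise, $D'_Q$ is covered by finitely many boxes of total volume less than $3\eta$. Hence, for large $B$, the number of $f\in E(B)$ with $f\in\Omega'_Q$ or $f/B^2\in D'_Q$ is $O(\eta B^{2R})$. The implied constant does not depend on $Q$ or $\eta$.

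Every other $f\in E(B)$ contributes at least $\kappa^4$ to the sum in Proposition 4.2. Letting $B\to\infty$, and then $Q\to\infty$, we obtain
$$\limsup_{B\to\infty}B^{-2R}\,\#E(B)\ll\eta.$$
As $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 1.3.* Every element of $\mathcal C$ is a sum of two squares of elements of $P_d(\mathbb R)$. So Theorem 1.2 and Proposition 5.2 give (1) and the first assertion of (2).

Suppose that $f\equiv g^2\pmod4$. Choose $k\in\{1,t\}$ with $k\not\equiv g\pmod2$. Then
$$f-k^2\equiv(g+k)^2-2k(g+k)\pmod4,$$
so $f-k^2$ is admissible and is not a square modulo $4$. It lies in $\mathcal C$ unless $f$ is within distance $1$ of the boundary of $\mathcal C$. Since $\mathcal C$ is convex, this excludes $O(H^{R-1})$ polynomials with $|f|\le H$. Applying the first assertion of (2) to $f-k^2$ gives the second.

For (3), consider the $f\in\mathcal C\cap P_{2d}(\mathbb Z)$ with $f\equiv2t\pmod8$. They have positive density. They are admissible and are not squares modulo $4$, so almost all of them are sums of five squares.

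By Hensel's lemma, each of them has a simple root in $\mathbb Z_2$. On the other hand, the sum of four squares is anisotropic over $\mathbb Q_2$. Hence every root in $\mathbb Q_2$ of a sum of four squares in $\mathbb Q[t]$ is a multiple root. ∎

*Proof of Corollary 1.4.* By compactness, there is $c>0$ such that, for every nonzero $f\in\mathcal K$, the box $\{y:|y-f/2|\le c|f|\}$ is contained in $\mathcal C$.

Let $f\in\mathcal K\cap P_{2d}(\mathbb Z)$ be admissible and large. Two squares that are congruent modulo $2$ are congruent modulo $4$. So we can choose $k\in\{1,t\}$ such that $f-2k$ is not a square modulo $4$. The polynomial $2k$ is not a square modulo $4$ either.

The box contains $\gg_{\mathcal K}|f|^R$ integer polynomials $f_1\equiv2k\pmod4$. For each of them, $f_1$ and $f-f_1$ lie in $\mathcal C$, are admissible, are not squares modulo $4$, and have size $O_{\mathcal K}(|f|)$. By Corollary 1.3, both are sums of five squares, except for $o(|f|^R)$ choices of $f_1$. When $|f|$ is large enough, some choice remains, and $f$ is a sum of ten squares. ∎

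*Proof of Corollary 1.5.* The summands of a real representation of $f$ have degree at most $d$. Now combine Theorem 1.2 with Proposition 5.1. ∎
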